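# Private Everlasting Prediction in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a prediction service that is trained once on private labeled examples and must then classify an endless stream of private queries. Naor, Nissim, Stemmer and Yan (2023) constructed such a service for every class of finite VC dimension and asked whether a generic construction can run in polynomial time. We show that it can: a concept class has an efficient private everlasting predictor if and only if it is efficiently PAC learnable. Our reduction treats the learner as a black box, allows it to be improper, and needs a number of labeled examples that does not depend on the domain. The predictor retrains on labels of its own making, and two facts keep its errors from compounding. (i) If each new point receives the label that minimizes the learner's holdout error on the stored data, that error stays small, and accuracy deteriorates only additively each time the data double. (ii) This lasts long enough to amortize a noise-tolerant retraining procedure whose errors are summable over all time.

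## 1 Introduction

Classifiers trained on medical, financial or behavioral records are often offered as a service: users submit points and receive labels, while the model stays hidden. Hiding the model matters for differential privacy. Some easily learned classes admit no private release of an accurate model (Alon et al., 2019), and others admit none in polynomial time under cryptographic assumptions (Bun and Zhandry, 2016). Every answer still leaks a little, however, so a service that keeps consulting the same records eventually uses up their privacy budget. *Private everlasting prediction* (Naor et al., 2023) avoids this by renewing the training data from the queries, which must then be protected too.

The difficulty is that the renewed data are labeled by the service itself. A PAC learner promises nothing once its sample contains a wrong label. If it uses $m$ examples, the obvious bound multiplies the error by $m$ in each generation. Naor et al. remove the inconsistencies with the LabelBoost procedure of Beimel et al. (2021), which enumerates all labelings that the class induces on the data and takes exponential time in general. They leave open whether a generic construction can run in polynomial time (Section 1.3 of their paper).

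We answer this question affirmatively. Every polynomial-time PAC learner yields a private everlasting predictor with polynomially many labeled examples and polynomial time per query. The time per query grows only polylogarithmically with the number of queries already answered. We use no cryptographic assumption and no property of the concept class. The learner need only succeed on the distribution that actually generates the data.

The main idea is to keep the stored labels *learnable*, without trying to make them consistent with a concept. We measure learnability by the learner's holdout error on the pool of stored records. A new point is labeled by trying both labels and favoring the one that makes this error smaller. The trial counts the point's effect as a training example as well as its effect as a test example. Old and new points come from one distribution, so the better label of a new point is, on average, at least as good as the label of an old one. The holdout error therefore barely rises. A small holdout error in turn forces the older and newer halves of the pool to agree, so the labels drift slowly. Privacy comes from the growth of the pool: a record's influence at time $t$ is of order $1/t$, and the squares of these influences are summable.

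Slow drift gives exponentially many accurate answers. By the time they run out, the predictor can afford to train the learner on all labelings of a small sample, doing one step of this work per query. From then on it repeatedly fits its own predictions within a fixed convex set of functions. The fitting errors are summable, so accuracy lasts forever.

Our paper adds to the literature on private prediction. Dwork and Feldman (2018) and Bassily et al. (2018) give black-box predictors whose sample size grows like the square root of the number of queries. Yan (2026) obtains polylogarithmic growth for oblivious adversarial streams, and for adaptive streams in the case of halfspaces, without protecting the queries. The predictor of Naor et al. (2023) is efficient when the labelings of a sample can be enumerated efficiently, as for constant VC dimension. Stemmer (2024) gives efficient everlasting predictors for axis-aligned rectangles and decision stumps. LabelBoost is also the repair step in the recent work of Karni and Tsfadia (2026), who leave the efficiency of their framework open. To our knowledge, no efficient generic everlasting predictor was known. Our sample bound is a much larger polynomial than that of Naor et al.

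We also draw on several established ideas. The answers use subsampling and noisy voting (Nissim et al., 2007; Papernot et al., 2017), and the pool labels use the exponential mechanism (McSherry and Talwar, 2007). Growing databases were studied by Cummings et al. (2018). Our labeling dynamics resemble fictitious play in a potential game (Monderer and Shapley, 1996), and trying each label of a new point is familiar from conformal prediction (Vovk et al., 2005). The second stage combines the all-labelings reduction of Hopkins et al. (2022) with greedy convex fitting (Frank and Wolfe, 1956; Lee et al., 1996).

Section 2 describes the model. Section 3 states the main result and builds the predictor. Section 4 gives applications and variants, and Section 5 concludes. The Appendix contains the proofs.

## 2 The Model

We describe the users, the learner and the predictor in turn, and then state the requirements on the predictor.

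### 2.1 Users

Points lie in a measurable space $X$, and all maps are assumed measurable. A *record* is a pair $(x,y)\in X\times\{0,1\}$. Users' points are drawn independently from an unknown distribution $D$, and their true labels are given by an unknown $c:X\to\{0,1\}$. The error of a hypothesis $h:X\to\{0,1\}$ is
$$\operatorname{err}(h)=\Pr_{x\sim D}[h(x)\ne c(x)].$$
We write $Pg$ for the integral of $g$ under $P$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(D)$.

### 2.2 Learner

A learner $A$ with sample size $m$ maps a list $W$ of $m$ records and a random seed $\omega$ to a hypothesis $A(W;\omega)$. It has *risk at most $\eta$ at $(D,c)$* if $\mathbb E\operatorname{err}(A(W;\omega))\le\eta$ when $W$ consists of independent, correctly labeled draws from $D$. On other inputs it may return any hypothesis. A *call* is one run of a learner or one evaluation of a hypothesis that it returned.

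A PAC learner with error and failure probability $\eta/2$ has risk at most $\eta$. A class with size parameter $d$ is *efficiently PAC learnable* if, for every $\eta$, one learner has risk at most $\eta$ for all $D$ and all $c$ in the class, with sample size and time per call polynomial in $d$ and $1/\eta$. We impose the time bound on all inputs by using a clock and a default output.

### 2.3 Predictor

The predictor starts from $n$ records with points $x_1,\dots,x_n$. We measure time by the number of points received. At each time $t\ge n$ it selects a hypothesis $h_t$, receives a query $x_{t+1}$, and answers $h_t(x_{t+1})$. It never reveals $h_t$.

The predictor has random-access memory and can sample exactly from finite distributions with rational probabilities. With fair coins alone, our time bounds hold in expectation.

### 2.4 Definition of Private Everlasting Prediction

Fix $\alpha,\beta,\varepsilon\in(0,1]$ and $\delta\in(0,1/e]$. Requirements (i) and (ii) are those of Naor et al. (2023).

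(i) *Accuracy at $(D,c)$.* If $x_1,x_2,\dots$ are independent draws from $D$ and the first $n$ are labeled by $c$, then with probability at least $1-\beta$ we have $\operatorname{err}(h_t)\le\alpha$ for all $t\ge n$.

(ii) *Privacy.* An adversary chooses the initial records and, adaptively, all queries. In at most one place of its choice, the *challenge*, it supplies two versions of an initial record or of a query. In world $b\in\{0,1\}$ the predictor receives version $b$. The adversary sees every answer except the answer to a challenge query. For every finite number of rounds and every event $E$ about its view,
$$\Pr_0[E]\le e^\varepsilon\Pr_1[E]+\delta,$$
and the same holds with the worlds exchanged.

(iii) *Efficiency.* The number $n$ is polynomial in $d$, $1/\alpha$, $1/\varepsilon$, $\ln(1/\beta)$ and $\ln(1/\delta)$. The work at time $t$, including the selection and evaluation of $h_t$, is polynomial in these quantities and $\ln t$.

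## 3 Self-Labeled Data for Everlasting Prediction

We first state the result. We then describe how answers are formed and how the data are renewed in each of the two stages, before turning to privacy and running time.

### 3.1 Main Result

The construction uses learners at two accuracy levels. Let $A_0$ have sample size $m_0$. For a sufficiently large absolute constant $C$, put
$$\rho=\frac{\varepsilon^2}{8\ln(1/\delta)},\qquad L=\Big\lceil C\Big(m_0+\frac1\alpha+\ln\frac1{\beta\rho}\Big)\Big\rceil,\qquad \eta=\frac{\alpha}{4096L}.$$
Let $A$ have sample size $m$, and put
$$q=\Big\lceil\frac{12(m+1)L}{\eta}\Big\rceil,\qquad n=\text{the least power of two that is at least }q^5/\rho .$$
The first stage ends at time $T=2^Ln$. We write $T=2^{j_0}$.

**Proposition 1.** *There is a predictor that uses*
$$n=O\left(\Big(\frac{mL^2}{\alpha}\Big)^{5}\,\frac{\ln(1/\delta)}{\varepsilon^2}\right)$$
*labeled examples and has the following properties.*

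*(a) It is private, whatever the learners $A_0$ and $A$ are.*

*(b) It is accurate at every $(D,c)$ at which $A_0$ has risk at most $\alpha/512$ and $A$ has risk at most $\eta$.*

*(c) At time $t$ it makes $O(q^2+\ln t)$ calls and performs a number of other operations polynomial in $q$ and $\ln t$.*

For an efficiently learnable class, $m_0$ is polynomial, and hence so are $L$, $1/\eta$, $m$ and $q$. Conversely, the first hypothesis $h_n$ of an efficient predictor solves the PAC problem. This gives the equivalence.

**Corollary 1.** *A concept class has an efficient private everlasting predictor if and only if it is efficiently PAC learnable.*

### 3.2 Answers by Voting

At each time the predictor holds a *source*, that is, a distribution over hypotheses from which it can sample. The *mean* of a source is the function $f(x)=\Pr[g(x)=1]$, where $g$ is drawn from the source. Let
$$J_t=\Big\lceil32\ln\frac{16t^2}{\alpha\beta}\Big\rceil .$$
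The predictor independently draws $g_1,\dots,g_{J_t}$ from the source and an integer $\Theta$ with $\Pr[\Theta\le u]=2^u/(1+2^u)$. It sets
$$h_t(x)=1\quad\text{if and only if}\quad\sum_{i=1}^{J_t}(2g_i(x)-1)\ge\Theta. \tag{1}$$
It suffices to sample $\Theta$ clipped to $[-J_t,J_t+1]$. These draws are used for one answer only, and answers never affect the stored data.

**Proposition 2.** *If the mean $f$ of the source satisfies $\|f-c\|^2\le\alpha/32$, then $\operatorname{err}(h_t)>\alpha$ with probability at most $\beta/(4t^2)$.*

Appendix A.2 gives the proof. It remains to keep the mean of the source close to $c$.

### 3.3 The Growing Pool

During the first stage, $n\le t<T$, the predictor keeps a pool of records $z_i=(x_i,y_i)$, $i\le t$, with empirical distribution $P_t$. The first $n$ are the initial records. The source is $A(W;\omega)$, with $W\sim P_t^m$ and a fresh seed. Its mean is denoted by $f_t$.

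The quantity we control is the *holdout error*
$$\Phi_t=\Pr\big[A(W;\omega)(x)\ne y\big],\qquad W\sim P_t^m,\quad (x,y)\sim P_t,$$
where all draws are independent. It is defined without reference to $c$.

A *trial* consists of $m$ independent uniform indices in $\{1,\dots,t\}$, a uniform position in $\{1,\dots,m+1\}$, and a seed. To run a trial on a record $z$, we list the $m$ indexed records and insert $z$ at the chosen position. We then train $A$ on the first $m$ records of the resulting list and test it on the last one. The trial *fails* if the test record is misclassified.

At time $t$ the predictor draws $q^2$ independent trials. Let $\widehat G_t(z)$ be the fraction of them that fail on $z$. The predictor appends $(x_{t+1},y_{t+1})$ to the pool, where
$$\Pr[y_{t+1}=y]\ \propto\ (1+1/q)^{-q^2\widehat G_t(x_{t+1},y)},\qquad y\in\{0,1\}. \tag{2}$$

**Proposition 3.** *Suppose that $A$ has risk at most $\eta$ at $(D,c)$, and that the inputs are generated as in (i). With probability at least $1-\beta/2$, for all $n\le t\le T$,*
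$$\Phi_t\le2\eta\qquad\text{and}\qquad\|f_t-c\|^2\le\frac{\alpha}{512}.$$

The proof is in Appendix A.3. If $G_t(z)$ is the probability that a trial fails on $z$, then appending $z$ changes the holdout error, to first order, by
$$\frac{m+1}{t+1}\big(G_t(z)-\Phi_t\big).$$
The pool average of $G_t$ is exactly $\Phi_t$, and (2) nearly minimizes $G_t$ over the two labels. The expected change is therefore at most a small approximation error.

The stored label need not be the one that the source predicts. If that label would damage later training, the trials detect the damage. This is why we need no assumption about the learner's behavior on mislabeled data.

### 3.4 Renewable Committees

The second stage consists of epochs $j=j_0,j_0+1,\dots$, where epoch $j$ covers the times $2^j\le t<2^{j+1}$. The source is fixed within an epoch, and its mean is denoted by $F_j$. In epoch $j_0$ it is the source of the final pool $P_T$, so $F_{j_0}=f_T$. Put
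$$\tau_j=j^{-2},\qquad R_j=16j^8,\qquad N_j=\lceil2^{3j/4}\rceil,\qquad M_j=m_0R_j(1+2R_j).$$

The predictor stores the first $N_jM_j$ queries of epoch $j$. It labels each of them by a fresh hypothesis from the source, and flips that label with probability $\tau_j$. It divides these records, in order of arrival, into $N_j$ blocks of size $M_j$.

Each block yields one *member* of a committee, which is a list $g_1,\dots,g_{R_j}$ of hypotheses. Let $\bar g_i$ be the average of the first $i$ of them, with $\bar g_0=0$. For $i=1,\dots,R_j$:

1. Take $m_0$ unused points $U_i$ from the block, ignoring their labels, and draw a seed $\omega_i$.
2. For each $\sigma\in\{0,1\}^{m_0}$, let $g^\sigma=A_0(U_i,\sigma;\omega_i)$ be the hypothesis trained on $U_i$ with labels $\sigma$.
3. Take $2m_0R_j$ further unused records $(x,y)$ from the block. Let $g_i$ be the $g^\sigma$ that minimizes the average of $(\bar g_{i-1}(x)-y)\,g^\sigma(x)$ over these records, breaking ties lexicographically.

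This computation is carried out during the second half of the epoch, one step per query. The source for epoch $j+1$ is uniform over the $N_jR_j$ hypotheses of the committee.

**Proposition 4.** *Suppose that $A_0$ has risk at most $\alpha/512$ at $(D,c)$ and that the queries are independent draws from $D$. Condition on any history up to time $T$ with $\|f_T-c\|^2\le\alpha/512$. With probability at least $1-\beta/4$,*
$$\|F_j-c\|^2\le\alpha/32\qquad\text{for all }j\ge j_0.$$

The proof is in Appendix A.4. The expected average of a member lies in a convex set that is the same in every epoch. The first committee is close to this set, and each later committee reproduces its predecessor up to an error of order $j^{-2}$.

Step 2 takes $2^{m_0}$ runs of the learner, so the second stage would not be efficient on its own. The first stage supplies enough time to spread this cost over the queries.

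### 3.5 Privacy and Running Time

In the first stage a record is consulted rarely. In the second it affects one member of a large committee. Its effect on *later stored labels* could be hard to track, so we prove that privacy would survive even if those labels were published.

**Proposition 5.** *The predictor satisfies (ii). Moreover, if $C_s$ is the event that the challenge is the query $x_s$, where $s>n$, then for every event $E$ about the view,*
$$\Pr_0[E\cap C_s]\le e^\varepsilon\Pr_1[E\cap C_s]+\delta^{(s/n)^{1/4}},$$
*and the same holds with the worlds exchanged.*

Appendix A.5 gives the proof. Appendix A.6 verifies the schedule of the second stage and completes the proof of Proposition 1.

## 4 Applications and Extensions

### 4.1 Classes Covered

Consider a class of VC dimension $v$ for which a consistent concept can be found in polynomial time. Risk $\eta$ is then achieved with $O((v/\eta)\ln(2/\eta))$ examples (Blumer et al., 1989). Proposition 1 gives
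$$n=\widetilde O\big(v^{20}\alpha^{-25}\varepsilon^{-2}\big),$$
where polylogarithmic factors, including those in $1/\beta$ and $1/\delta$, are suppressed. We have not tried to optimize the exponents.

In particular, linear programming yields an efficient private everlasting predictor for halfspaces in variable dimension. The bit length of the coordinates affects its running time but not its sample size. Enumerating the labelings of a sample, as LabelBoost does, takes time exponential in the dimension for this class.

Proposition 1(b) concerns one pair $(D,c)$ at a time. It therefore also covers learners that work only for particular distributions, and learnable partial concept classes (Alon et al., 2021). The class need not have finite VC dimension as a class of total functions.

### 4.2 Alternative Specifications

One may want $\delta$ to bound the total probability of a privacy failure over all users. Stemmer (2024) calls this *truly everlasting* privacy. Proposition 5 gives it in the replacement form used here. Indeed, since $\ln(1/\delta)\ge1$,
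$$\sum_{s>n}\delta^{(s/n)^{1/4}}\le 4n\int_1^\infty w^3\delta^{w}\,dw\le 4n\delta\int_0^\infty(1+w)^3e^{-w}\,dw=64n\delta .$$
Adding the $n$ initial records gives at most $65n\delta$. For an efficient learner, $n$ is polylogarithmic in $1/\delta$, so this total can be made as small as desired.

If the number $Q$ of queries is known in advance, the second stage and $A_0$ can be dropped. Replace $m_0$ by $\lceil\log_2(Q+1)\rceil$ in the definition of $L$. The first stage then covers all queries, and its analysis is unchanged.

Finally, Naor et al. (2023) observe that a predictor can renew its data from a separate stream of unlabeled points. If one fresh draw from $D$ arrives in each round, we can store these draws in place of the queries. Because answers never affect the stored data, all hypotheses $h_t$ then remain accurate however the queries are chosen.

## 5 Conclusion

Efficient learning suffices for efficient private everlasting prediction. A predictor can retrain on its own labels if it chooses them to keep the learner's holdout error small. This limits the drift for exponentially many rounds, after which amortized convex fitting keeps the total further drift bounded.

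Three questions remain. Our sample bound is a large polynomial, and the best exponent achievable in polynomial time is unknown. Our bound on memory is linear in the number of queries, and we do not know whether polylogarithmic memory is possible. Our accuracy proof also needs the stored points to come from $D$. It does not give the robustness to poisoned queries that Stemmer (2024) obtains for particular classes.

## Appendix A: Proofs

### A.1 Parameters and Two Lemmas

Write $k=m+1$. The definitions give $L\ge C$, $q\ge2^{16}L^2$, $n\ge q^5$ and $k/\eta\le q/12$. They also give
$$m_0+\frac1\alpha+\ln\frac1{\beta\rho}\le \frac LC,\qquad j_0\le L+1+5\log_2q+\log_2\frac1\rho.$$
For $C$ large enough, we therefore have
$$j_0\le\sqrt q,\qquad e^{-q^3/128}\le\frac\beta8,\qquad\sum_{t\ge n}2e^{-t/(4q^2)}\le2(1+4q^2)e^{-q^3/4}\le\frac\beta8. \tag{A.1}$$
Similarly, for every $j\ge L$,
$$\frac{j^{30}\,2^{m_0}}{\beta\rho}\le2^{j/8},\qquad J_t\le50j\quad\text{for all }t<2^{j+1}. \tag{A.2}$$

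Let $D_t$ be the empirical distribution of $x_1,\dots,x_t$. The first lemma is the usual sample compression argument (Littlestone and Warmuth, 1986).

**Lemma A.1.** *Let $x_1,x_2,\dots$ be independent draws from $D$, and let $I$ be a fixed set of at most $t/(2q)$ indices. If $g:X\to[0,1]$ is determined by $(x_i)_{i\in I}$, then*
$$\Pr\big[|Dg-D_tg|>1/q\big]\le2e^{-t/(2q^2)}.$$

*Proof.* In the average $D_tg$, replace the points with indices in $I$ by fresh independent draws. This changes the average by at most $1/(2q)$. Conditionally on $(x_i)_{i\in I}$, apply Hoeffding's inequality with deviation $1/(2q)$. ∎

**Lemma A.2.** *Let $\xi_1,\dots,\xi_K$ be i.i.d. in $[-1,1]$, let $S$ be their sum, and let $b>1$. Output $1$ with probability $b^S/(1+b^S)$, and $0$ otherwise. If the common law of the $\xi_i$ changes by at most $\gamma$ in total variation, the logarithm of each output probability changes by at most $K\gamma(b^2-1)$.*

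*Proof.* Change the laws one at a time. Fix an output, and let $\pi(u)$ be its probability given $\xi_i=u$. Then $\max\pi\le b^2\min\pi$ on $[-1,1]$. Changing the law of $\xi_i$ changes $\mathbb E\pi(\xi_i)$ by at most $\gamma(b^2-1)\min\pi$, and hence by a factor of at most $1+\gamma(b^2-1)$ in either direction. ∎

### A.2 Proof of Proposition 2

Write $J=J_t$ and $B=\{x:|f(x)-c(x)|>1/4\}$. Then $D(B)\le16\|f-c\|^2\le\alpha/2$.

Fix $x\notin B$. By Hoeffding's inequality, more than $3J/8$ of the $g_i$ err at $x$ with probability at most $e^{-J/32}$. Otherwise the sum in (1) favors $c(x)$ by at least $J/4$, and $h_t$ errs with probability at most $2^{-J/4}\le e^{-J/32}$.

The expected mass of errors outside $B$ is thus at most $2e^{-J/32}\le\alpha\beta/(8t^2)$. By Markov's inequality, this mass exceeds $\alpha/2$ with probability at most $\beta/(4t^2)$. ∎

### A.3 Proof of Proposition 3

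Let $G_t(z)$ be the probability that a fresh trial at time $t$ fails on $z$. Inserting a draw from $P_t$ into a trial produces $k$ independent draws from $P_t$, so
$$P_tG_t=\Phi_t. \tag{A.3}$$

*Step 1: the effect of one record.* Put $\theta=1/(t+1)$. A draw from $P_{t+1}$ is the new record with probability $\theta$, and a draw from $P_t$ otherwise. Split the $k$ draws that define $\Phi_{t+1}$ according to whether the new record is chosen never, once, or more often. When it is chosen once, its position is uniform. Hence
$$\Phi_{t+1}\le(1-\theta)^k\Phi_t+k\theta\,G_t(z_{t+1})+\binom k2\theta^2 .$$
Since $(1-\theta)^k\le1-k\theta+\binom k2\theta^2$,
$$\Phi_{t+1}-\Phi_t\le\frac k{t+1}\big(G_t(z_{t+1})-\Phi_t\big)+\frac{k^2}{(t+1)^2}. \tag{A.4}$$

*Step 2: the new record is nearly as good as an average old one.* Let $\mathcal H_t$ be the history that produced $P_t$. It does not include the trials of time $t$ or the point $x_{t+1}$. Define
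$$g_t(x)=\min_y\widehat G_t(x,y),\qquad\Gamma_t=Dg_t-D_tg_t,\qquad Y_t=G_t(z_{t+1})-\Phi_t-\Gamma_t .$$
We claim that
$$\mathbb E[Y_t\mid\mathcal H_t]\le2/q. \tag{A.5}$$

First, given $\mathcal H_t$ and $x_{t+1}$, each $\widehat G_t(x_{t+1},y)$ is an average of $q^2$ independent bits with mean $G_t(x_{t+1},y)$. Its expected absolute deviation is at most $1/(2q)$. Summing over the two labels gives
$$\mathbb E[G_t(z_{t+1})\mid\mathcal H_t]\le\mathbb E[\widehat G_t(z_{t+1})\mid\mathcal H_t]+1/q.$$

Second, fix the trials and $x_{t+1}$, and let $\lambda$ be the gap between the two values of $\widehat G_t(x_{t+1},\cdot)$. If $\lambda>0$, rule (2) selects the larger value with probability at most $(1+1/q)^{-q^2\lambda}\le2^{-q\lambda}$. The expected excess over $g_t(x_{t+1})$ is therefore at most $\lambda2^{-q\lambda}\le1/q$.

Third, $x_{t+1}$ is independent of $\mathcal H_t$ and the trials. Given these, the expectation of $g_t(x_{t+1})$ is
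$$Dg_t=\Gamma_t+D_tg_t\le\Gamma_t+P_t\widehat G_t .$$
By (A.3), $\mathbb E[P_t\widehat G_t\mid\mathcal H_t]=\Phi_t$. The three estimates together prove (A.5).

*Step 3: the holdout error stays small.* We use three events, each of which fails with probability at most $\beta/8$.

(E1) $\Phi_n\le5\eta/4$.

The quantity $\Phi_n$ is an average over $k$-tuples of indices. A tuple with distinct entries contributes at most $\eta$ in expectation, and the other tuples form a fraction at most $k^2/n\le\eta/8$. Changing one initial record changes $\Phi_n$ by at most $k/n$. By McDiarmid's inequality, $\Phi_n$ exceeds its mean by $\eta/8$ with probability at most $\exp(-n\eta^2/(32k^2))\le e^{-q^3/32}$. Now use (A.1).

(E2) $\Gamma_t\le1/q$ for all $n\le t<T$.

Condition on the indices, positions and seeds of the trials at time $t$. These are independent of the points. The trials use at most $mq^2\le q^3/12$ indices, and $g_t$ is determined by the points and labels at those indices. The labels may depend on all the points, so we apply Lemma A.1 to each possible labeling. The failure probability at time $t$ is at most
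$$2^{mq^2}\cdot2e^{-t/(2q^2)}\le2e^{-t/(4q^2)},$$
since $t\ge q^5$. Sum over $t$ using (A.1).

(E3) For all $n\le t\le T$,
$$\sum_{i=n}^{t-1}\frac k{i+1}\big(Y_i-\mathbb E[Y_i\mid\mathcal H_i]\big)\le\frac\eta4 .$$

These sums form a martingale, and $Y_i\in[-2,2]$. The squared lengths of the ranges of the increments sum to at most $16k^2/n$. The maximal Azuma–Hoeffding inequality bounds the failure probability by $\exp(-n\eta^2/(128k^2))\le e^{-q^3/128}$.

On these three events, sum (A.4), using (A.5) and $\sum_{i=n}^{T-1}1/(i+1)\le L$. For every $n\le t\le T$ we get
$$\Phi_t\le\frac{5\eta}4+\frac{3kL}q+\frac\eta4+\frac{k^2}n\le2\eta. \tag{A.6}$$

*Step 4: a small holdout error limits the drift.* For a list $W$ of $m$ records, put $h_W(x)=\Pr_\omega[A(W;\omega)(x)=1]$. We need one more event.

(E4) For every $t\ge n$, and every list $W$ of $m$ points from $x_1,\dots,x_{2t}$ with arbitrary labels and with repetitions allowed,
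$$\big|\,D|h_W-c|-D_t|h_W-c|\,\big|\le\eta .$$

There are at most $(4t)^m$ choices of indices and labels. We have $m\ln(4t)\le t/(4q^2)$ at $t=q^5$, and hence for all larger $t$. Since $1/q\le\eta$, Lemma A.1 bounds the failure probability at time $t$ by $2e^{-t/(4q^2)}$. By (A.1), (E4) fails with probability at most $\beta/8$.

Assume (E1)–(E4). Let $e_t$ be the fraction of records in $P_t$ whose label differs from $c$, and put $a_t=D|f_t-c|$. Because $c$ and the labels are binary,
$$a_t=\mathbb E_{W\sim P_t^m}\,D|h_W-c|,\qquad\Phi_t=\mathbb E_{W\sim P_t^m}\,P_t|h_W(x)-y| .$$

Let $t\le t'\le\min\{2t,T\}$. The pool at time $t$ forms at least half of the pool at time $t'$, so $P_t\le2P_{t'}$ as measures. For $W$ drawn from $P_{t'}^m$,
$$D|h_W-c|\le D_t|h_W-c|+\eta\le P_t|h_W(x)-y|+e_t+\eta\le2P_{t'}|h_W(x)-y|+e_t+\eta .$$
Averaging over $W$ and using (A.6) gives
$$a_{t'}\le e_t+5\eta. \tag{A.7}$$
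In the other direction, $e_t\le P_t|h_W(x)-y|+D_t|h_W-c|$ for every $W$. Averaging over $W\sim P_t^m$ gives
$$e_t\le\Phi_t+a_t+\eta\le a_t+3\eta. \tag{A.8}$$

Since $e_n=0$, (A.7) and (A.8) imply $e_{2^in}\le8\eta i$ for $0\le i\le L$. Applying (A.7) once more, for every $n\le t\le T$,
$$\|f_t-c\|^2\le a_t\le8\eta L=\alpha/512 .$$
The four events hold together with probability at least $1-\beta/2$. ∎

### A.4 Proof of Proposition 4

Let $\mathcal K$ be the set of functions
$$x\mapsto\mathbb E\big[A_0(U,\sigma;\omega)(x)\big],$$
where $U\sim D^{m_0}$, $\omega$ is an independent seed, and $\sigma\in\{0,1\}^{m_0}$ is any random labeling, which may depend on $(U,\omega)$. Mixing labeling rules shows that $\mathcal K$ is convex.

Put $\kappa=\sqrt{\alpha/512}$. The true labeling gives a function $\varphi_0\in\mathcal K$ with $\|\varphi_0-c\|^2\le D|\varphi_0-c|\le\kappa^2$.

Fix an epoch $j$ and condition on the history at its start. The records stored in this epoch are i.i.d., with $x\sim D$ and
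$$\mathbb E[y\mid x]=p(x):=\tau_j+(1-2\tau_j)F_j(x).$$
In particular, $\|p-F_j\|\le\tau_j$. Write $R=R_j$.

*Step 1: one member.* We show that
$$\mathbb E\|\bar g_R-p\|^2\le\operatorname{dist}(p,\mathcal K)^2+\tau_j^2. \tag{A.9}$$

Fix $\varphi\in\mathcal K$. Consider iteration $i$ and condition on the earlier iterations. Given $U_i$ and $\omega_i$, the score of $g^\sigma$ is an average of $2m_0R$ independent variables in $[-1,1]$ with mean $\langle\bar g_{i-1}-p,g^\sigma\rangle$. By Hoeffding's lemma and the maximal inequality for sub-Gaussian variables, the expected maximum over $\sigma$ of the mean minus the score is at most
$$\sqrt{\frac{2\ln2^{m_0}}{2m_0R}}\le\frac1{\sqrt R}.$$

Draw $\sigma^*$ from the labeling rule that defines $\varphi$, given $(U_i,\omega_i)$ and independently of the scoring records. The expected score of $g^{\sigma^*}$ is $\langle\bar g_{i-1}-p,\varphi\rangle$, and the score of $g_i$ is never larger than that of $g^{\sigma^*}$. Hence
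$$\mathbb E\langle\bar g_{i-1}-p,g_i\rangle\le\langle\bar g_{i-1}-p,\varphi\rangle+1/\sqrt R .$$

Next, $\bar g_i=\bar g_{i-1}+(g_i-\bar g_{i-1})/i$, so
$$\|\bar g_i-p\|^2\le\|\bar g_{i-1}-p\|^2+\frac2i\langle\bar g_{i-1}-p,\,g_i-\bar g_{i-1}\rangle+\frac1{i^2}.$$
By convexity of the squared norm,
$$2\langle\bar g_{i-1}-p,\,\varphi-\bar g_{i-1}\rangle\le\|\varphi-p\|^2-\|\bar g_{i-1}-p\|^2 .$$
Now remove the conditioning on earlier iterations, and put $r_i=\mathbb E\|\bar g_i-p\|^2-\|\varphi-p\|^2$. The last three displays give
$$i\,r_i\le(i-1)r_{i-1}+\frac2{\sqrt R}+\frac1i .$$
Summing over $i$,
$$r_R\le\frac2{\sqrt R}+\frac{1+\ln R}R\le\frac4{\sqrt R}=\tau_j^2 .$$
Taking the infimum over $\varphi$ proves (A.9).

*Step 2: the committee.* Let $\psi=\mathbb E\bar g_R$. Each $(U_i,\omega_i)$ has the law required in the definition of $\mathcal K$, so $\mathbb Eg_i\in\mathcal K$, and therefore $\psi\in\mathcal K$.

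Write $\Delta_j=\operatorname{dist}(F_j,\mathcal K)$. By Jensen's inequality and (A.9),
$$\|\psi-p\|\le\operatorname{dist}(p,\mathcal K)+\tau_j\le\Delta_j+2\tau_j .$$

The function $F_{j+1}$ is the average of $N_j$ independent copies of $\bar g_R$, so $\mathbb E\|F_{j+1}-\psi\|^2\le1/N_j$. By Markov's inequality and (A.2), we have $\|F_{j+1}-\psi\|\le\tau_j$ except with probability $j^4/N_j\le\beta2^{-j/2}$. In that case
$$\Delta_{j+1}\le\tau_j,\qquad\|F_{j+1}-F_j\|\le\Delta_j+4\tau_j. \tag{A.10}$$

*Step 3: all epochs.* The exceptional probabilities sum to at most $\beta/4$. Initially,
$$\Delta_{j_0}\le\|f_T-c\|+\|c-\varphi_0\|\le2\kappa.$$
Summing (A.10), for every $j\ge j_0$,
$$\|F_j-c\|\le3\kappa+5\sum_{i\ge j_0}i^{-2}\le3\kappa+\frac5{L-1}\le4\kappa,$$
because $L\ge C/\alpha$. Finally, $16\kappa^2=\alpha/32$. ∎

### A.5 Proof of Proposition 5

Fix the adversary's coins. We enlarge its transcript in three ways.

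1. We reveal every label that the predictor stores for a query other than the challenge.
2. We reveal the seeds used to build committees.
3. If the challenge is a query that is stored, we draw a label for each of its two versions, independently and by the prescribed rule, and reveal both. World $b$ stores version $b$ with its label.

The stored data are identical in the two worlds before the challenge. The pair of labels in item 3 therefore has the same conditional law in both worlds, and so do the seeds. The original view is a function of the enlarged transcript, so it suffices to prove privacy for the latter.

The enlarged transcript determines the stored records in both worlds, and these differ in at most one position. It also determines the committees, which differ in at most one member. The only remaining contributions to the likelihood ratio are at most two bits per round: an answer and a stored label. Each is generated with fresh randomness. They contribute nothing before the challenge.

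Say that a bit has *loss* at most $\ell$ if its conditional probabilities in the two worlds are always within a factor $e^{\ell}$. We bound the losses in three cases.

*First stage.* A trial, or a draw from the source, uses the differing record with probability at most $m/t$. Rule (2) has the form in Lemma A.2, with $K=q^2$ and $b=1+1/q$. Here $\xi_i$ is the failure indicator of trial $i$ under label $0$ minus that under label $1$. Since $b^2-1\le3/q$, the label has loss at most $3qm/t$. Rule (1) has the same form with $K=J_t$ and $b=2$, so the answer has loss at most $3J_tm/t$.

*Epoch $j_0$.* The sources differ by at most $m/T\le2m/t$ in total variation. The answer has loss at most $6J_tm/t$. Each value of a stored label has probability at least $\tau_{j_0}$, so the label has loss at most $2j_0^2m/t$.

By (A.1) and (A.2), we have $j_0^2\le q$ and $J_t\le50\sqrt q\le q/2$ for $t<2T$. In both cases so far, each loss is thus at most $3q^2/t$.

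*Epochs $j>j_0$.* The sources differ by at most $1/N_{j-1}\le2\cdot2^{-3j/4}$ in total variation. The answer has loss at most $3J_t/N_{j-1}$, and the label has loss at most $j^2/N_{j-1}$. Since $3J_t\le150j\le j^2$, both are at most $2j^22^{-3j/4}$.

Let $w_t$ be the sum of the squares of these bounds at time $t$. We claim that
$$w_t\le\frac\rho8\,n^{1/4}\,t^{-5/4}. \tag{A.11}$$
For $t<2T$,
$$w_t\le18q^4t^{-2}\le\frac{18q^4}n\,n^{1/4}t^{-5/4},$$
and $18q^4/n\le18\rho/q\le\rho/8$. In a later epoch $j$, we have $w_t\le8j^42^{-3j/2}$ and $t^{-5/4}\ge2^{-5j/4}/3$, so (A.11) follows from (A.2). Consequently, for every $s\ge n$,
$$\sum_{t\ge s}w_t\le\rho\,(n/s)^{1/4}. \tag{A.12}$$

We finish with the martingale argument of Dwork et al. (2010). Let $\Lambda$ be the log-likelihood ratio of the enlarged transcript, world $0$ against world $1$. A bit with loss $\ell\le1$ contributes a term in $[-\ell,\ell]$, whose conditional mean in world $0$ is at most $\ell(e^\ell-1)\le2\ell^2$. By (A.12), these means sum to at most $2\rho\le\varepsilon/2$. The Azuma–Hoeffding inequality gives
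$$\Pr_0[\Lambda>\varepsilon]\le\exp\Big(-\frac{\varepsilon^2}{8\rho}\Big)=\delta .$$
Since $\Pr_0[E]\le e^\varepsilon\Pr_1[E]+\Pr_0[\Lambda>\varepsilon]$, requirement (ii) follows.

If the challenge is $x_s$, only times $t\ge s$ contribute to $\Lambda$. Condition on the transcript at the moment of the challenge and use (A.12) for this $s$. The same calculation gives
$$\Pr_0[\{\Lambda>\varepsilon\}\cap C_s]\le\delta^{(s/n)^{1/4}},$$
which proves the second assertion. The argument is symmetric in the two worlds. ∎

### A.6 Proof of Proposition 1

We first check that the second stage is well defined. In epoch $j$ the predictor stores
$$N_jM_j=O(2^{3j/4}j^{17})$$
queries, where we used $m_0\le j$. By (A.2), this is at most $2^{j-1}$, so the storage is complete within the first half of the epoch.

Count a call, a memory access, or an arithmetic operation on $O(j)$-bit integers as one step. An iteration in the construction of a member trains $2^{m_0}$ hypotheses. It evaluates these, and at most $R_j$ earlier ones, on $2m_0R_j$ points. One member therefore takes $O(2^{m_0}m_0R_j^3)$ steps, and the committee takes
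$$O(2^{3j/4}\,2^{m_0}j^{25})$$
steps. By (A.2) this is at most $2^{j-1}$. One step per query during the second half of the epoch suffices.

For part (c), a first-stage round makes $4q^2$ calls for the label and $2J_t$ calls for the answer. A second-stage round makes $O(J_t)$ calls and performs at most one step of committee construction. We have $J_t=O(q+\ln t)$, and all sampling probabilities are rationals of bit length polynomial in $q$ and $\ln t$.

Part (a) is Proposition 5.

For part (b), Propositions 3 and 4 show that, with probability at least $1-3\beta/4$, the mean of every source is within squared distance $\alpha/32$ of $c$. Apply Proposition 2 at each time, conditionally on the source. The probability that some such source yields a hypothesis with error above $\alpha$ is at most $\sum_{t\ge n}\beta/(4t^2)\le\beta/4$.

Finally, $n<2q^5/\rho$ and $q=O(mL^2/\alpha)$, which gives the stated number of examples. ∎
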